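\documentclass[reqno, 12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bb}{\boldsymbol{b}}
\newcommand{\Bc}{\boldsymbol{c}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bq}{\boldsymbol{q}}
\newcommand{\Bo}{\boldsymbol{\omega}}
\newcommand{\Bz}{\boldsymbol{\zeta}}

\begin{document}

\title[Liouville-type theorems without decay]
{Liouville-Type Theorems without Decay for Axisymmetric Stationary Navier-Stokes Flows with Swirl}
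\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two Liouville-type theorems for axisymmetric solutions of the stationary Navier-Stokes equations in $\bR^3$. They allow swirl, and require neither decay of the velocity nor a finite Dirichlet integral. A solution is constant if 1) it grows at most like $|x|^\mu$ with $\mu<1$, and its derivatives of one high order $N$ decay like $|x|^{-\rho N}$, where $\rho<1$ depends on $\mu$, or 2) it is bounded, and its meridional part stays close to a nonzero constant near infinity. The range $\mu<1$ is optimal. Outside an obstacle, the first argument upgrades convergence to zero to the almost optimal rate $|x|^{-1+\varepsilon}$. The main idea is a quantitative rigidity estimate at small viscosity, obtained by following level curves of the swirl and of the stream function.
\end{abstract}

\maketitle

\section{Introduction and Main results}

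We study smooth solutions of the stationary Navier-Stokes equations
\begin{equation}\label{SNS}
-\Delta\Bu+\Bu\cdot\nabla\Bu+\nabla p=0,\qquad \div\Bu=0\qquad\text{in }\bR^3 .
\end{equation}
The Liouville problem that goes back to Leray \cite{Leray} asks whether the conditions
\begin{equation}\label{D}
\nabla\Bu\in L^2(\bR^3),\qquad \lim_{|x|\to\infty}\Bu(x)=0
\end{equation}
force $\Bu\equiv0$. A stronger question, the stationary case of the one studied by Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS}, is whether every bounded solution is constant. Both are open, also for axisymmetric flows.

Galdi \cite[Theorem X.9.5]{Galdi} showed that a solution of \eqref{SNS}, \eqref{D} that belongs to $L^{9/2}(\bR^3)$ is zero. This corresponds to the rate $|x|^{-2/3}$ for $\Bu$ and $|x|^{-5/3}$ for the vorticity $\Bo=\curl\Bu$. Logarithmic, Lorentz-space and annular versions were obtained in \cite{CW16,KTW17,Tsai,CNY}. Recently Wu \cite{Wu} and Llerena \cite{Llerena} used Euler limits of rescaled solutions to remove smallness assumptions at these borderline rates. Conditions on a potential of $\Bu$ were introduced by Seregin \cite{Seregin} and relaxed in \cite{CW19}.

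Other criteria rest on the head pressure $Q=|\Bu|^2/2+p$. Chae \cite{Chae14} proved that a solution tending to zero is trivial if $\Delta\Bu\in L^{6/5}(\bR^3)$. When each derivative gains a factor $|x|^{-1}$, this covers every rate faster than $|x|^{-1/2}$. In \cite{Chae21} he treated solutions of \eqref{SNS}, \eqref{D} with $|\Bu|^2\le C|Q|$. Bang and Yang \cite{BY} improved this condition, and that of \cite{CW19}, by logarithmic factors through Saint-Venant estimates. Their paper is the starting point of the present one. See \cite{KTW26} for later work on the head pressure.

For axisymmetric flows without swirl the picture is complete: bounded solutions are constant \cite[Theorem 5.2]{KNSS}. See also \cite{KPR}, and \cite{PanLi} for growing solutions. With swirl, Wang \cite{Wang} and Zhao \cite{Zhao} need decay faster than $r^{-2/3}$, where $r$ is the distance to the axis. Further estimates and criteria are in \cite{CPZ,WY}. Lei, Ren and Zhang \cite{LRZ} treat bounded flows that are periodic along the axis and have bounded angular momentum. Our aim is to allow swirl without asking for decay of the velocity or for periodicity.

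We use cylindrical coordinates $(r,\theta,z)$. A field $\Bu=u_r\Be_r+u_\theta\Be_\theta+u_z\Be_z$ is axisymmetric if $u_r,u_\theta,u_z$ do not depend on $\theta$. The component $u_\theta$ is the swirl. For functions on $\bR^3$, we write $f\lesssim g$ if $f\le Ag$ for $|x|\ge1$, with a constant $A$ that may depend on the solution.

Our first result says that the rate of decay plays no role for solutions that are regular at infinity.

\begin{theorem}\label{Thm1}
For every $\mu<1$ there exist $\rho\in(0,1)$ and $N_0\in\mathbb N$ with the following property. Let $\Bu$ be a smooth axisymmetric solution of \eqref{SNS} such that
\begin{equation}\label{growth}
|\Bu|\lesssim|x|^{\mu},
\end{equation}
and such that, for some integer $N\ge N_0$,
\begin{equation}\label{reg}
|\nabla^N\Bu|\lesssim|x|^{-\rho N}.
\end{equation}
Then $\Bu$ is constant.
\end{theorem}

\begin{remark}
Theorem \ref{Thm1} applies to every axisymmetric solution with $|\nabla^k\Bu|\lesssim|x|^{\mu-k}$ for all $k\ge0$ and some $\mu<1$. For such solutions the criteria of \cite{Galdi,Wang,Zhao} require $\mu<-2/3$, and that of \cite{Chae14} requires $\mu<-1/2$. The range $\mu<1$ is optimal, since $(x_1,x_2,-2x_3)$ and $(-x_2,x_1,0)$ solve \eqref{SNS}. Viscosity is essential, since the Euler equations have smooth, compactly supported, axisymmetric steady solutions \cite{Gavrilov}.
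\end{remark}

\begin{remark}
We do not solve Leray's problem, even in the axisymmetric class, because \eqref{reg} is not known to follow from \eqref{D}. Condition \eqref{reg} says that the flow has no structure on lengths much smaller than $|x|^\rho$. Thus any axisymmetric counterexample to either question above must develop such structure, for instance thin shear layers, arbitrarily far from the origin.
\end{remark}

The argument is local at infinity. It therefore also gives information on flows driven by a compactly supported force, or by an obstacle with zero net flux.

\begin{theorem}\label{ThmExt}
Let $\Bu$ be a smooth, axisymmetric, divergence free field on $\bR^3$ that solves \eqref{SNS} outside a ball and tends to zero at infinity. Suppose that $|\nabla^N\Bu|\lesssim|x|^{-N}$ for every $N$. Then
\[
|\Bu|+|x||\nabla\Bu|\lesssim|x|^{-1+\varepsilon}\qquad\text{for every }\varepsilon>0 .
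\]
\end{theorem}

The exponent $-1$ is that of Landau's solutions, which describe small exterior flows \cite{KS}, so it cannot be lowered.

Our second Liouville theorem has no assumption on derivatives.

\begin{theorem}\label{Thm2}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\Bu$ be a bounded smooth axisymmetric solution of \eqref{SNS}. Suppose that for some $a\neq0$,
\begin{equation}\label{near}
\limsup_{|x|\to\infty}\big(|u_r|+|u_z-a|\big)\le\varepsilon_0|a| .
\end{equation}
Then $\Bu$ is constant.
\end{theorem}

\begin{remark}
The swirl is only assumed to be bounded, and $\Bu$ need not converge. In particular, an axisymmetric solution with a nonzero limit at infinity is constant. For solutions with finite Dirichlet integral this is classical, and holds without symmetry \cite[Theorem X.7.2]{Galdi}.
\end{remark}

The key ingredient of Theorem \ref{Thm1} is Proposition \ref{Prop}: a regular axisymmetric flow of sublinear growth with small viscosity $\nu$ is irrotational, up to an error that is a power of $\nu$. Its proof draws on three classical ideas. In a steady axisymmetric Euler flow, $ru_\theta$ and $Q$ are locally functions of the stream function \cite{BH}. On a closed streamline, viscosity imposes a constraint that survives as $\nu\to0$. This is the Prandtl-Batchelor principle \cite{Batchelor}; see \cite{GXX} for recent rigorous results in the plane. Finally, most level curves stay quantitatively away from critical points, by Yomdin's form of Sard's theorem \cite{Yomdin}.

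The proof goes as follows. Level curves of $ru_\theta$ cannot close, so they run to infinity. Following them, we find first that $\Bu$ is almost parallel to $\Bo$ wherever $ru_\theta$ varies, and then that the swirl is small. After that, streamlines that carry vorticity must close, and the Prandtl-Batchelor constraint shows that they carry almost none. Applied to rescalings of a solution, this lowers its order of growth by a fixed amount. Condition \eqref{reg} lets us repeat the step until Galdi's theorem applies. For Theorem \ref{Thm2} we derive a Saint-Venant inequality along the axis, in the spirit of \cite{BY}. The weight is a negative power of the stream function, which the convection term does not see.

Section \ref{sec2} contains the proofs of Theorems \ref{Thm1} and \ref{ThmExt}. Section \ref{sec3} contains the proof of Theorem \ref{Thm2}, which uses only the notation and equation \eqref{eqG} from Section \ref{sec2}.

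\section{Proofs of Theorems \ref{Thm1} and \ref{ThmExt}}\label{sec2}

Fix $\gamma\in(0,1/10]$. Up to and including Proposition \ref{Prop}, $\nu\in(0,1)$, and $\Bu$ is a smooth, axisymmetric, divergence free field on $\bR^3$ such that
\begin{gather}
-\nu\Delta\Bu+\Bu\cdot\nabla\Bu+\nabla p=0\qquad\text{for }|x|>\nu^{1/4},\label{NSnu}\\
|\nabla^k\Bu(x)|\le|x|^{-k}\big(|x|^{\gamma-1}+|x|^{1-\gamma}\big)\qquad\text{for }x\neq0,\ 0\le k\le4 .\label{bounds}
\end{gather}

We regard axisymmetric functions as functions of $x=(r,z)$ in the half-plane $r>0$, and write $\nabla^\perp=(-\partial_z,\partial_r)$ and $\div_2$ for the planar divergence. Set
\[
\Gamma=ru_\theta,\qquad J=\frac{u_\theta}{r},\qquad \Omega=\frac{\omega_\theta}{r},\qquad
\Psi=\int_0^r u_z(s,z)\,s\,ds,
\]
where $\omega_\theta=\partial_zu_r-\partial_ru_z$. The meridional parts of $\Bu$ and $\Bo$ are
\[
\Bb=(u_r,u_z)=r^{-1}\nabla^\perp\Psi,\qquad \Bz=(\omega_r,\omega_z)=r^{-1}\nabla^\perp\Gamma .
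\]
Where \eqref{NSnu} holds, the pressure is axisymmetric, and we have the standard equations
\begin{align}
\Bb\cdot\nabla\Gamma&=\nu\big(\partial_r^2-r^{-1}\partial_r+\partial_z^2\big)\Gamma,\label{eqG}\\
\Bb\cdot\nabla\Omega-\Bz\cdot\nabla J&=\nu\big(\partial_r^2+3r^{-1}\partial_r+\partial_z^2\big)\Omega,
\qquad \Bz\cdot\nabla J=2J\partial_zJ .\label{eqO}
\end{align}
Also $\Bu\cdot\nabla Q=-\nu\,\Bu\cdot\curl\Bo$, and the meridional part of $\curl\Bo$ is $r^{-1}\nabla^\perp(r^2\Omega)$. Hence
\begin{equation}\label{eqQ}
\Bb\cdot\nabla Q=-\nu\big(\nabla\Psi\cdot\nabla\Omega+2\Omega u_z+u_\theta(\curl\Bo)_\theta\big).
\end{equation}

The letter $C\ge1$ denotes constants that depend only on $\gamma$. The parameters $L,M$ are at least $2$, so constant factors can be absorbed in $L^C$ or $M^C$. On the convex set
\[
D_L=\{(r,z):\ r\ge1/L,\ |x|\le L\},
\]
the functions $u_r,u_\theta,u_z$ and their derivatives up to order four are bounded by $L^C$. Equations \eqref{eqG}--\eqref{eqQ} hold on $D_L$ if $\nu<L^{-4}$. Since $|J|\le|\nabla\Bu|$ and $|\Omega|\le|\nabla\Bo|$, \eqref{bounds} gives
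\begin{equation}\label{far}
|J|\le C|x|^{-\gamma},\qquad |\Omega|+|\curl\Bo|\le C|x|^{-1-\gamma}\qquad\text{for }|x|\ge1 .
\end{equation}

Two elementary observations will be used several times.

\smallskip
\noindent\emph{Interpolation.} If $|h|\le L^C\nu^{1/C}$ and $|\nabla^2h|\le L^C$ on a disc of radius $L^{-C}$, then Taylor's formula gives $|\nabla h|\le L^C\nu^{1/C}$ at the center, with a larger $C$.

\smallskip
\noindent\emph{Reduction.} Let $X\ge0$ be a function with $X\le L^C$ on $D_L$ for all $L$. To prove $X\le L^C\nu^{1/C}$ on $D_L$ for all $L$, it suffices to find $A=A(\gamma)$ such that, for all $L$,
\begin{equation}\label{red}
\nu<L^{-A}\quad\Longrightarrow\quad X<4/L\ \text{ on }D_L .
\end{equation}
Indeed, let $x\in D_L$, $X(x)>0$, and $L'=\max\{L,4/X(x)\}$. Then \eqref{red} gives $L'\nu^{1/A}\ge1$. If $L'=L$ the estimate is trivial, and otherwise $X(x)\le4\nu^{1/A}$.

\smallskip
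The first lemma is a simple case of the quantitative Sard theorem of \cite{Yomdin}. We include the proof.

\begin{lemma}\label{Sard}
Let $f=\Gamma$ or $f=\Psi$. For each $L$, every $t\in\bR$ outside a set of measure at most $1/L$ has the following property: the set $S_t=\{f=t,\ |x|\le L\}$ has length at most $L^C$, and on it
\[
r\ge L^{-C},\qquad|\nabla f|\ge L^{-C}.
\]
We call these values $L$-regular. Moreover, there is $C_1=C_1(\gamma)\ge2$ such that if $x\in D_L$, $|\nabla f(x)|\ge1/L$ and $M\ge L^{C_1}$, then $f(x')$ is $M$-regular for some $x'$ with $|x'-x|\le4L/M$. The segment from $x$ to $x'$ lies in $D_{2L}$, and $|\nabla f|\ge1/(2L)$ on it.
\end{lemma}

\begin{proof}
We discard three sets of values, each of measure at most $1/(3L)$. The first is $\{|t|\le1/(6L)\}$. By \eqref{bounds}, $|f|\le L^Cr^\gamma$ for $|x|\le L$. So for the remaining values $S_t\subset D_K$, with $K=L^C$.

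Cover $D_K$ by at most $CK^2\ell^{-2}$ squares of side $\ell\le1/(4K)$ contained in $D_{2K}$. There $|\nabla^3f|\le B$, with $B=L^C$. On one such square, let $P$ be the quadratic Taylor polynomial of $f$ at the center. Then
\[
|f-P|\le CB\ell^3,\qquad|\nabla f-\nabla P|\le CB\ell^2 .
\]
The points of the square where $|\nabla f|\le\ell^2$ belong to its subset $\{|\nabla P|\le CB\ell^2\}$. This subset is convex, because $\nabla P$ is affine. Hence $P$, and then $f$, oscillates by at most $CB\ell^3$ on it. Summing over the squares, the values of $f$ on $D_K\cap\{|\nabla f|\le\ell^2\}$ form a set of measure at most $CBK^2\ell$. We choose $\ell=L^{-C}$ to make this at most $1/(3L)$, and discard these values.

By the coarea formula, the integral over $t$ of the length of $\{f=t\}\cap D_K$ is at most $L^C$. Chebyshev's inequality gives the third set.

For the last assertion, take the segment of length $4L/M$ that starts at $x$ in the direction of $\nabla f(x)$. If $C_1$ is large, it lies in $D_{2L}$, and the derivative of $f$ along it is at least $1/(2L)$. Its image has length at least $2/M$, so it contains an $M$-regular value.
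\end{proof}

Let $t$ be $L$-regular. The level curve through a point of $S_t$ either closes up inside $S_t$, or contains an arc in $S_t$ from that point to $\{|x|=L\}$. The next lemma describes what is almost conserved along such curves.

\begin{lemma}\label{along}
Let $f=\Gamma$ or $f=\Psi$, and let $t$ be $L$-regular. For a smooth function $h$, set
\[
w=\nabla^\perp f\cdot\nabla h,\qquad\lambda=\frac{\nabla h\cdot\nabla f}{|\nabla f|^2}.
\]
If $|w|+|\nabla w|\le\sigma$ on $S_t$, then the tangential derivatives of $h$ and $\lambda$ on $S_t$, and their oscillations on any arc of $S_t$, are at most $L^C\sigma$.
\end{lemma}

\begin{proof}
Where $\nabla f\ne0$ we have
\begin{equation}\label{decomp}
\nabla^\perp h=\lambda\nabla^\perp f-w\,\frac{\nabla f}{|\nabla f|^2}.
\end{equation}
Taking the planar divergence gives $\nabla^\perp f\cdot\nabla\lambda=\div_2\big(w\nabla f/|\nabla f|^2\big)$. Both this and $\nabla^\perp f\cdot\nabla h=w$ are at most $L^C\sigma$ in absolute value on $S_t$. The bounds of Lemma \ref{Sard} on $|\nabla f|$ and on the length finish the proof.
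\end{proof}

Where $\nabla\Gamma\neq0$, define
\[
\kappa=\frac{\nabla\Psi\cdot\nabla\Gamma}{|\nabla\Gamma|^2},\qquad
\tau=J-\kappa\Omega,\qquad
\Bq=(\Bb\cdot\nabla\Gamma)\frac{\nabla\Gamma}{|\nabla\Gamma|^2}.
\]
For $f=\Gamma$ and $h=\Psi$ we have $\lambda=\kappa$ and $w=-r\,\Bb\cdot\nabla\Gamma$. So \eqref{decomp} reads $\Bb=\kappa\Bz+\Bq$, and therefore
\begin{equation}\label{v}
\Bv:=\Bu-\kappa\Bo=r\tau\Be_\theta+\Bq .
\end{equation}
We now show that the flow is almost a Beltrami flow wherever $\Gamma$ varies.

\begin{lemma}\label{Beltrami}
There is $C_2=C_2(\gamma)$ such that the following hold.
\begin{enumerate}
\item[(a)] Let $\nu\le M^{-C_2}$, and let $t$ be an $M$-regular value of $\Gamma$. For every $x$ with $\Gamma(x)=t$ and $|x|\le M$ there is $y$ with $\Gamma(y)=t$, $|y|=M$, and
\[
|\kappa(x)-\kappa(y)|+|\tau(x)-\tau(y)|\le M^C\nu .
\]
\item[(b)] At every $x\in D_L$ with $|\nabla\Gamma(x)|\ge1/L$, we have $|\Bv|+|\nabla\Bv|\le L^C\nu^{1/C}$.
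\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $S_t=\{\Gamma=t,\ |x|\le M\}$ lies in a convex set $D_{M^C}$. If $C_2$ is large, \eqref{eqG} and \eqref{eqO} hold there. If $S_t$ contained a closed curve, the maximum principle for \eqref{eqG} would give $\Gamma\equiv t$ inside it. This is impossible, since $\nabla\Gamma\ne0$ on the curve. So an arc of $S_t$ joins $x$ to a point $y$ with $|y|=M$.

By \eqref{eqG}, Lemma \ref{along} applies with $f=\Gamma$, $h=\Psi$ and $\sigma=M^C\nu$. This gives the claim for $\kappa$, and also $|\Bz\cdot\nabla\kappa|\le M^C\nu$ on $S_t$. Since $\kappa\Bz=\Bb-\Bq$,
\[
\Bz\cdot\nabla\tau=(\Bz\cdot\nabla J-\Bb\cdot\nabla\Omega)+\Bq\cdot\nabla\Omega-\Omega\,\Bz\cdot\nabla\kappa .
\]
By \eqref{eqO} and \eqref{eqG}, each of the three terms is at most $M^C\nu$ in absolute value. The field $\Bz$ is tangent to $S_t$ and $|\Bz|\ge M^{-C}$ there. Integration along the arc gives the claim for $\tau$.

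(b) Let $M=\nu^{-1/C_3}$, where $C_3\ge C_2$ is so large that the error $M^C\nu$ in (a) is at most $\nu^{1/2}$. We may assume that $M\ge L^{C_1}$. Otherwise $\nu\ge L^{-C}$, and the claim follows from the trivial bound $|\Bv|+|\nabla\Bv|\le L^C$.

Take $x'$ from Lemma \ref{Sard}. Then $|\kappa(x')|\le L^C$ and $|\tau(x)-\tau(x')|\le L^C/M$. Apply (a) to $x'$. At the resulting point $y$, \eqref{far} gives
\[
|\tau(y)|\le|J(y)|+|\kappa(y)||\Omega(y)|\le L^CM^{-\gamma}.
\]
Hence $|\tau(x)|\le L^CM^{-\gamma}+\nu^{1/2}\le L^C\nu^{1/C}$.

The same bound, with $2L$ in place of $L$, holds on a disc of radius $L^{-C}$ about $x$. On this disc $|\nabla^2\tau|\le L^C$. By interpolation, $|\nabla\tau(x)|\le L^C\nu^{1/C}$. Finally, \eqref{eqG} gives $|\Bq|+|\nabla\Bq|\le L^C\nu$ at $x$. The claim follows from \eqref{v}.
\end{proof}

A Beltrami flow $\Bu=\kappa\Bo$ with bounded $\kappa$ satisfies $|\Bu|\le C|\nabla^2\Bu|$. Along a level curve of $\Gamma$ this is incompatible with \eqref{far}, which gives the next estimate.

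\begin{lemma}\label{swirl}
On $D_L$ we have $|\Gamma|+|\nabla\Gamma|\le L^C\nu^{1/C}$.
\end{lemma}

\begin{proof}
By interpolation it suffices to bound $|\Gamma|$. We verify \eqref{red} for $X=|\Gamma|$. Suppose that $\nu<L^{-A}$ and $|\Gamma(x_0)|\ge4/L$ for some $x_0\in D_L$. Let $M=L^B$. We will choose $B\ge1$ first and $A\ge BC_2$ afterwards, both depending only on $\gamma$.

On the horizontal segment from the axis to $x_0$, the function $\Gamma$ takes every value between $0$ and $\Gamma(x_0)$. So the segment contains a point $x$ for which $t=\Gamma(x)$ is both $L$-regular and $M$-regular, and $|t|\ge1/L$. By $L$-regularity, $|\kappa(x)|\le L^{C_4}$, where $C_4$ does not depend on $B$. Lemma \ref{Beltrami}(a) gives a point $y$ with
\[
|y|=M,\qquad\Gamma(y)=t,\qquad|\kappa(y)|\le L^{C_4}+M^C\nu .
\]
By $M$-regularity, Lemma \ref{Beltrami}(b) applies at $y$, with $M^C$ in place of $L$. Taking the curl of $\Bu=\kappa\Bo+\Bv$, we find
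\[
\Bo=\kappa\curl\Bo+\nabla\kappa\times\Bo+\curl\Bv .
\]
The middle term is orthogonal to $\Bo$, so $|\Bo|\le|\kappa||\curl\Bo|+|\curl\Bv|$. Therefore, at $y$,
\[
|\Bu|\le|\kappa||\Bo|+|\Bv|\le\kappa^2|\curl\Bo|+M^C\nu^{1/C}.
\]
Together with \eqref{far}, this gives
\[
\frac1L\le|\Gamma(y)|\le M|\Bu(y)|\le CL^{2C_4}M^{-\gamma}+M^C\nu^{1/C}.
\]
Choose $B$ so that the first term on the right is at most $1/(3L)$, and then $A$ so that the second is too. This is a contradiction.
\end{proof}

Next we use the Prandtl-Batchelor constraint.

\begin{lemma}\label{PB}
On $D_L$ we have $|\Omega||\nabla\Omega|\le L^C\nu^{1/C}$.
\end{lemma}

\begin{proof}
Both factors are at most $L^C$, so it suffices to verify \eqref{red} for $X=\min\{|\Omega|,|\nabla\Omega|\}$. Suppose that $\nu<L^{-A}$ and $X(x_0)\ge4/L$ for some $x_0\in D_L$. Again $M=L^B$, where $B$ is chosen large first, and then $A$.

There is a disc in $D_{2L}$, with center $x_0$ and radius $L^{-C}$, on which $X\ge1/L$. On it $\omega_\theta$ has one sign, and $|\omega_\theta|\ge1/(2L^2)$. Green's formula on the concentric disc of half the radius gives a point there with $|\Bb|\ge L^{-C}$, and so with $|\nabla\Psi|\ge L^{-C}$. If $B$ is large, Lemma \ref{Sard} then gives a point $x$ of the larger disc for which $t=\Psi(x)$ is $M$-regular. In particular,
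\begin{equation}\label{lower}
|\Omega(x)|\ge1/L,\qquad|\nabla\Omega(x)|\ge1/L .
\end{equation}

We apply Lemma \ref{along} on $S_t=\{\Psi=t,\ |x|\le M\}$ with $f=\Psi$ and $h=\Omega$, so that
\[
w=r\,\Bb\cdot\nabla\Omega,\qquad\lambda=\frac{\nabla\Omega\cdot\nabla\Psi}{|\nabla\Psi|^2}.
\]
For large $A$, equations \eqref{eqO} and \eqref{eqQ} hold near $S_t$. By Lemma \ref{swirl}, $|u_\theta|+|J|+|\nabla J|\le M^C\nu^{1/C}$ on $S_t$. Hence \eqref{eqO} gives $|w|+|\nabla w|\le M^C\nu^{1/C}$ there. So $\Omega$ and $\lambda$ oscillate by at most $M^C\nu^{1/C}$ on the level curve through $x$.

If this curve reaches $\{|x|=M\}$, then \eqref{lower} and \eqref{far} give $1/L\le C/M+M^C\nu^{1/C}$. This is false for large $B$ and $A$. So the curve is closed, and it is a periodic orbit of $\Bb$. We integrate \eqref{eqQ} with respect to the time $s$ over one period. Both $Q$ and $z$ return to their initial values, so the integrals of $\Bb\cdot\nabla Q$ and $u_z$ vanish. After dividing by $\nu$, we get
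\[
\oint\Big(\lambda|\nabla\Psi|^2+2\big(\Omega-\Omega(x)\big)u_z+u_\theta(\curl\Bo)_\theta\Big)\,ds=0 .
\]
The integrand vanishes at some point. Its last two terms are at most $M^C\nu^{1/C}$ in absolute value, and $|\nabla\Psi|\ge M^{-C}$. So $|\lambda|\le M^C\nu^{1/C}$ at that point, and hence at $x$. By \eqref{decomp},
\[
|\nabla\Omega(x)|\le|\lambda||\nabla\Psi|+\frac{|w|}{|\nabla\Psi|}\le M^C\nu^{1/C}.
\]
For large $A$ this contradicts \eqref{lower}.
\end{proof}

These lemmas combine into the rigidity estimate.

\begin{proposition}\label{Prop}
There is $C_0=C_0(\gamma)\ge1$ such that \eqref{NSnu} and \eqref{bounds} imply
\[
|\Bo(x)|\le C_0\,\nu^{1/C_0}\qquad\text{for }|x|=1 .
\]
\end{proposition}

\begin{proof}
Let $x\in D_L$ with $|x|\le2$. Integrate $\partial_r(\Omega^2)$ along the horizontal ray from $x$ to $\{|x|=L\}$. Lemma \ref{PB} and \eqref{far} give $\Omega(x)^2\le CL^{-2}+L^C\nu^{1/C}$. Lemma \ref{swirl} gives $|\Bz(x)|\le L^C\nu^{1/C}$. Hence
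\[
|\Bo(x)|\le\frac CL+L^C\nu^{1/C}.
\]
If $(r,z)$ is any point with $|x|=1$, this applies at $(r+1/L,z)$. Since $|\nabla\Bo|\le C$ for $|x|\ge1$, the same bound holds at $(r,z)$. Now take $L=2\nu^{-c}$, with $c=c(\gamma)>0$ small.
\end{proof}

We return to unit viscosity, and iterate the proposition.

\begin{lemma}\label{boot}
For every $\gamma\in(0,1/10]$ there exist $\rho\in(0,1)$ and $N_0$ with the following property. Let $\Bu$ be a smooth, axisymmetric, divergence free field on $\bR^3$ that solves \eqref{SNS} outside a ball. Assume that $|\Bu|\lesssim|x|^{1-2\gamma}$, and that \eqref{reg} holds for some $N\ge N_0$. Then either $\Bu$ has a nonzero limit at infinity, or
\[
|\Bu|+|x||\nabla\Bu|\lesssim|x|^{\gamma-1}.
\]
\end{lemma}

\begin{proof}
Let $\delta=\gamma/C_0$. Choose $\rho$ and $N_0$ so that $4(1-\rho)+4/N_0\le\delta/4$. We say that $\Bu$ has order $m$ if $|\nabla^k\Bu|\lesssim|x|^{m-k}$ for $0\le k\le4$.

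Suppose that $|\Bu|\lesssim|x|^s$ with $s\ge-1$. By \eqref{reg} and the Landau-Kolmogorov interpolation inequality on the ball with center $x$ and radius $|x|/2$,
\[
|x|^k|\nabla^k\Bu|\lesssim|x|^s+|x|^{s(1-k/N)+(1-\rho)k}\lesssim|x|^{s+\delta/4},\qquad0\le k\le4 .
\]
That is,
\begin{equation}\label{interp}
|\Bu|\lesssim|x|^s,\ s\ge-1\quad\Longrightarrow\quad\Bu\text{ has order }s+\delta/4 .
\end{equation}
In particular, $\Bu$ has order $1-\gamma$.

Now suppose that $\Bu$ has order $m\in[\gamma-1,1-\gamma]$. Then $|\nabla^k\Bu|\le A(1+|x|)^{m-k}$ on $\bR^3$ for $0\le k\le4$ and some $A\ge1$. For large $R$, set
\[
\Bu_R(x)=\frac{\Bu(Rx)}{2AR^m},\qquad\nu=\frac1{2AR^{1+m}}.
\]
We have $|\nabla^k\Bu_R|\le\frac12(R^{-1}+|x|)^{m-k}$, so $\Bu_R$ satisfies \eqref{bounds}. It solves the equations with viscosity $\nu$ outside a ball of radius $O(1/R)$. Since $R^{-2}\le\nu\le R^{-\gamma}$ for large $R$, it satisfies \eqref{NSnu}. Proposition \ref{Prop} gives
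\[
|\Bo|\lesssim|x|^{m-1-\delta}.
\]

Pick $s\neq0$ in $[m-\delta,m-\delta/2]$. Then $-1\le s<1$ and $|\Bo|\lesssim|x|^{s-1}$. With $K(x)=-x/(4\pi|x|^3)$, define
\[
\Bu^*(x)=\int_{\bR^3}K(x-y)\times\Bo(y)\,dy\qquad\text{if }s<0 .
\]
If $s>0$, use the kernel $K(x-y)-K(-y)$ instead. Splitting the integral at $|y|=2|x|$ shows that $|\Bu^*|\lesssim|x|^s$ in both cases. Also $\Delta\Bu^*=-\curl\Bo=\Delta\Bu$. So $\Bu-\Bu^*$ is harmonic and grows sublinearly, and hence is a constant $\Bc$.

If $s<0$ and $\Bc\ne0$, then $\Bu$ has a nonzero limit. Otherwise $|\Bu|\lesssim|x|^s$, and by \eqref{interp} $\Bu$ has order $m-\delta/4$. After finitely many steps, either we have found a nonzero limit, or $\Bu$ has order $\gamma-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Apply Lemma \ref{boot} with $\gamma=\min\{1/10,(1-\mu)/2\}$. If $\Bu$ has a nonzero limit, then by symmetry the limit is $a\Be_z$ with $a\ne0$, and $\Bu$ is constant by Theorem \ref{Thm2}. Otherwise $|\Bu|+|x||\nabla\Bu|\lesssim|x|^{-9/10}$. Then \eqref{D} holds and $\Bu\in L^{9/2}(\bR^3)$, so $\Bu\equiv0$ by Galdi's theorem.
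\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExt}]
The hypotheses of Lemma \ref{boot} hold for every $\gamma\in(0,1/10]$. Its first alternative is excluded, because $\Bu$ tends to zero.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{sec3}

We keep the notation $\Gamma$, $\Psi$, $\nabla^\perp$, $\div_2$. Equation \eqref{eqG} now holds with $\nu=1$ in the whole half-plane. In this section $C$ may depend on $\Bu$, while the constants in $O(\varepsilon_0)$ are absolute.

\begin{proof}[Proof of Theorem \ref{Thm2}]
After a scaling and a reflection, $a=1$. Since $\Bu$ is a bounded solution, $\nabla\Bu$ is bounded by interior regularity \cite[Section 4]{KNSS}. Hence $|\Gamma|+|\nabla\Gamma|\le Cr$. Bounded axisymmetric solutions without swirl are constant \cite[Theorem 5.2]{KNSS}, so it suffices to prove that $\Gamma\equiv0$. Suppose that this fails.

Choose $R_0$ so that $|u_r|+|u_z-1|\le2\varepsilon_0$ for $|x|\ge R_0$. Then $|\Psi-r^2/2|$ is at most $\varepsilon_0r^2$ if $|z|\ge R_0$, and at most $\varepsilon_0r^2+CR_0^2$ everywhere. So for large $R_1$,
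\begin{equation}\label{Psi}
|\Psi-r^2/2|\le2\varepsilon_0r^2,\qquad|\nabla\Psi-r\Be_r|\le2\varepsilon_0r\qquad\text{for }|x|\ge R_1 .
\end{equation}
We also take $R_1$ so large that $\Gamma_1:=\max_{|x|\le R_1}|\Gamma|>0$. Define
\[
F=(|\Gamma|-\Gamma_1)_+^3,\qquad W=(2\Psi)^{-5}.
\]
The function $F$ is $C^2$, and $F+|\nabla F|\le Cr^3$. It is supported in $\{|x|\ge R_1,\ r\ge r_0\}$, where $r_0=\Gamma_1/\|\Bu\|_{L^\infty}$. The weight $W$ is used only on the support of $F$. There \eqref{Psi} gives
\begin{equation}\label{W}
\begin{gathered}
W=r^{-10}\big(1+O(\varepsilon_0)\big),\\
\nabla(r^2W)=r^2W\Big(\frac{2\Be_r}r-\frac{5\nabla\Psi}\Psi\Big)=r^{-9}\big(-8\Be_r+O(\varepsilon_0)\big).
\end{gathered}
\end{equation}

Equation \eqref{eqG} can be written as $\nabla^\perp\Psi\cdot\nabla\Gamma=r^2\div_2(r^{-1}\nabla\Gamma)$. By the chain rule,
\[
\nabla^\perp\Psi\cdot\nabla F^2=r^2\div_2(r^{-1}\nabla F^2)-\tfrac{10}3\,r|\nabla F|^2 .
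\]
Multiply by $W$ and use $\nabla^\perp\Psi\cdot\nabla W=0$ to obtain
\begin{equation}\label{divid}
-\div_2\big(WF^2\nabla^\perp\Psi-rW\nabla F^2\big)=G,
\end{equation}
where
\[
G=\tfrac{10}3\,rW|\nabla F|^2+r^{-1}\nabla(r^2W)\cdot\nabla F^2 .
\]
By \eqref{W},
\[
G=\tfrac{10}3\,r^{-9}|\nabla F|^2-8r^{-10}\partial_rF^2+O(\varepsilon_0)\big(r^{-9}|\nabla F|^2+r^{-11}F^2\big).
\]

For fixed $z$, set
\[
E(z)=\int_0^\infty r^{-9}|\nabla F|^2\,dr,\qquad H(z)=\int_0^\infty r^{-11}F^2\,dr .
\]
Integration by parts and the Cauchy-Schwarz inequality give
\[
10H=\int_0^\infty r^{-10}\partial_rF^2\,dr\le2H^{1/2}E^{1/2}.
\]
This is Hardy's inequality $H\le E/25$. Since $\frac{10}3-\frac{80}{25}=\frac2{15}$, we can fix the absolute constant $\varepsilon_0$ so that
\begin{equation}\label{coercive}
\int_0^\infty G\,dr=\tfrac{10}3E-80H+O(\varepsilon_0)(E+H)\ge\frac E{10}.
\end{equation}

Define the axial flux
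\[
I(z)=\int_0^\infty rW\big(u_zF^2-2F\partial_zF\big)\,dr .
\]
Both $G$ and the vector field in \eqref{divid} are $O(r^{-3})$, uniformly in $z$, and vanish for $r<r_0$. So $I$ is bounded, and we may integrate \eqref{divid} over $(0,\infty)\times(z_1,z_2)$. By \eqref{coercive},
\[
I(z_1)-I(z_2)\ge\frac1{10}\int_{z_1}^{z_2}E\,dz .
\]
On the other hand, the bound $F+|\nabla F|\le Cr^3$ and H\"older's inequality give
\[
|I|\le C\int_{r_0}^\infty r^{-9/2}F^{1/2}\,dr
\le CH^{1/4}\Big(\int_{r_0}^\infty r^{-7/3}\,dr\Big)^{3/4}\le CE^{1/4}.
\]
We have obtained the Saint-Venant inequality
\[
\int_{z_1}^{z_2}I^4\,dz\le C\big(I(z_1)-I(z_2)\big)\qquad\text{for all }z_1<z_2 .
\]
Thus $I$ is monotone and belongs to $L^4(\bR)$, so $I\equiv0$. It follows that $E\equiv0$, and hence $F\equiv0$.

Therefore $|\Gamma|\le\Gamma_1$ everywhere, with equality at some point off the axis. By the strong maximum principle for \eqref{eqG}, $\Gamma$ is constant in the half-plane. Since $|\Gamma|\le Cr$, the constant is zero. This contradicts $\Gamma_1>0$ and completes the proof.
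\end{proof}

\end{document}
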